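\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Iterated commutators of the fractional Laplacian]{A two weight characterization of iterated commutators of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real symbols $b$ for which the commutator of order $m$ of $b$ with $(-\Delta)^{s/2}$, $0<s<m$, maps $L^p(\mu)$ to $L^q(\lambda)$, for all $1<p,q<\infty$, $\mu\in A_p$ and $\lambda\in A_q$. In contrast with the Bloom type theorems for singular and fractional integrals, the answer depends on the parity of $m$. For $p=q$ and one weight, the space of symbols is $\dot F^{s/m}_{\infty,m}$ if $m$ is even and $\dot F^{s/m}_{\infty,2m}$ if $m$ is odd. The unweighted case $m=1$ is Murray's theorem. For odd $m$ the necessity rests on a positivity identity for the commutator applied to the constant function.
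\end{abstract}

\maketitle

\section{Introduction and main results}

For $s>-n$ let $D^s=(-\Delta)^{s/2}$ on $\R^n$. If $s=-\alpha<0$, this is a multiple of the fractional integral $I_\alpha$. If $s>0$ is not an even integer, it is a hypersingular integral. In both cases its kernel is a nonzero multiple of $|x-y|^{-n-s}$ off the diagonal. The iterated commutators of an operator $T$ with a function $b$ are $T_b^0=T$ and $T_b^m=[b,T_b^{m-1}]$, so the kernel of $(D^s)_b^m$ is a multiple of
\begin{equation}\label{eq:kernel}
\frac{(b(x)-b(y))^m}{|x-y|^{n+s}}.
\end{equation}
We write $\av{f}_E$ for the average of $f$ over $E$. A weight $w$ is in $A_p$ if $[w]_{A_p}=\sup_Q\av{w}_Q\av{w^{1-p'}}_Q^{p-1}$ is finite, the supremum being over cubes.

For operators of order at most zero, the symbols of bounded commutators are well understood. Coifman, Rochberg and Weiss \cite{CRW} for singular integrals, and Chanillo \cite{Ch} for fractional integrals, showed that the relevant space is $\BMO$. Bloom \cite{B} found that two weights lead to a weighted space $\BMO_\nu$, defined by $\int_Q|b-\av b_Q|\le C\nu(Q)$. His theorem was extended in \cite{HLW,HRS,LOR}, and to general pairs of exponents in \cite{H,HOS,HLS}. For iterated commutators of fractional integrals, Accomazzo, Mart\'inez-Perales and Rivera-R\'ios \cite{AMR} proved the following, with quantitative bounds.

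\begin{thm}\label{thm:AMR}
Let $0<\alpha<n$, $1<p<\frac n\alpha$ and $\frac1q=\frac1p-\frac\alpha n$. Let $\mu,\lambda$ belong to the Muckenhoupt--Wheeden class $A_{p,q}$ and let $b$ be real valued. Then $(I_\alpha)_b^m$ maps $L^p(\mu^p)$ to $L^q(\lambda^q)$ if and only if $b\in\BMO_{(\mu/\lambda)^{1/m}}$.
\end{thm}

Much less is known for positive order. The case $s=m$ is that of the Calder\'on commutators \cite{C,CM}, whose symbols are the Lipschitz functions. Below that endpoint, the first commutator was characterized by Murray \cite{M1} on the line; see \cite{CDH} for $\R^n$ and for further developments.

\begin{thm}\label{thm:Murray}
Let $0<s<1$ and $1<p<\infty$. Then $[b,D^s]$ is bounded on $L^p(\R^n)$ if and only if $D^sb\in\BMO$.
\end{thm}

Sufficient conditions of the same kind for iterated commutators go back to \cite{M2}. To our knowledge no two weight version of Theorem \ref{thm:Murray} is available, and the symbols of the iterated commutators have not been identified. For even $m$ the kernel \eqref{eq:kernel} is positive, and the unweighted problem can be handled with the $T1$ theorem \cite{DJ}. For odd $m\ge3$ that theorem leads to the condition
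\begin{equation}\label{eq:T1}
\int_{\R^n}\frac{(b(x)-b(y))^m}{|x-y|^{n+s}}\,dy\in\BMO .
\end{equation}
The left side is a fractional $(m+1)$-Laplacian of $b$. The condition is nonlinear and cancellative, and it is not even clear that it defines a vector space.

We solve the problem for every $m$, all exponents and all Muckenhoupt weights. From now on $m$ is a positive integer, $0<s<m$, and $b\in L^m_{\rm loc}(\R^n)$ is real valued. For bounded $f$ with compact support we set
\[
(D^s)^m_{b,\varepsilon}f(x)=\int_{|x-y|>\varepsilon}\frac{(b(x)-b(y))^m}{|x-y|^{n+s}}f(y)\,dy .
\]
If $b,f\in C_c^\infty$, a multiple of this converges to $(D^s)_b^mf$ as $\varepsilon\to0$. When $s$ is an even integer that multiple is zero, and our results concern the kernel \eqref{eq:kernel}. Put
\[
\tau=\frac sm,\qquad \theta=\begin{cases}1&\text{if $m$ is even,}\\2&\text{if $m$ is odd,}\end{cases}
\]
and define
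\[
a(x,t)=t^{-s}\big\langle|b-\av b_{B(x,t)}|^m\big\rangle_{B(x,t)},\qquad
G_\rho b(x)=\Big(\int_0^\rho a(x,t)^\theta\,\frac{dt}t\Big)^{1/\theta}.
\]
Given $1<p,q<\infty$, $\mu\in A_p$ and $\lambda\in A_q$, the Bloom weight $\nu$ is defined, as in \cite{HOS,HLS}, by
\[
\nu^\kappa=\mu^{1/p}\lambda^{-1/q},\qquad\kappa=\frac1p+\frac1{q'}.
\]
With $\Gamma(Q)=\int_QG_{\ell(Q)}b$, and $\frac1r=\frac1q-\frac1p$ when $q<p$, we let
\[
[b]=\sup_Q\frac{\Gamma(Q)}{\nu(Q)^\kappa}\quad\text{if }p\le q,\qquad
[b]=\Big\|\sup_Q\frac{\Gamma(Q)}{\nu(Q)}\chi_Q\Big\|_{L^r(\nu)}\quad\text{if }q<p .
\]

\begin{thm}\label{thm:main}
Let $0<s<m$, $1<p,q<\infty$, $\mu\in A_p$ and $\lambda\in A_q$. Then
\begin{equation}\label{eq:upper}
\sup_{\varepsilon>0}\|(D^s)^m_{b,\varepsilon}\|_{L^p(\mu)\to L^q(\lambda)}\le C\,[b].
\end{equation}
Conversely, suppose that
\begin{equation}\label{eq:sep}
\Big|\iint\frac{(b(x)-b(y))^m}{|x-y|^{n+s}}f(y)g(x)\,dy\,dx\Big|\le\mathcal N\,\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda^{1-q'})}
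\end{equation}
for all bounded $f,g$ with disjoint compact supports. Then $[b]\le C\mathcal N$. The constants $C$ depend only on $n,m,s,p,q,[\mu]_{A_p}$ and $[\lambda]_{A_q}$.
\end{thm}

Thus both sides of \eqref{eq:upper} are comparable, and $[b]$ is finite as soon as some bounded operator has the kernel \eqref{eq:kernel} off the diagonal. Only constant symbols are possible when $s>m$ (Remark \ref{rem:range}). The endpoint $s=m$ is not treated here.

With one weight, or none, the condition takes a more familiar form.

\begin{cor}\label{cor}
Let $0<s<m$ and $1<p,q<\infty$. Write $\|(D^s)_b^m\|$ for the supremum of the norms of the truncations.
\begin{enumerate}
\item If $w\in A_p$, then
\begin{equation}\label{eq:oneweight}
\|(D^s)_b^m\|_{L^p(w)\to L^p(w)}\simeq\sup_Q\Big(\frac1{|Q|}\int_Q\int_Q\frac{|b(x)-b(y)|^{\theta m}}{|x-y|^{n+\theta s}}\,dy\,dx\Big)^{1/\theta}.
\end{equation}
\item If $q<p$, then $\|(D^s)_b^m\|_{L^p\to L^q}\simeq\|G_\infty b\|_{L^r}$.
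\item If $p<q$, then $\|(D^s)_b^m\|_{L^p\to L^q}$ is finite if and only if $b$ agrees almost everywhere with a function in $\dot C^{0,\beta}$, where $\beta=\frac1m(s+\frac np-\frac nq)$. For $\beta>1$ this means that $b$ is constant.
\end{enumerate}
\end{cor}

The right sides in (1) and (2) are the $m$-th powers of the usual difference and oscillation seminorms of the Triebel--Lizorkin spaces $\dot F^{\tau}_{\infty,\theta m}$ and $\dot F^\tau_{mr,\theta m}$; see \cite{T,YSY}. For $m=1$, \eqref{eq:oneweight} is Strichartz's description \cite{Str} of the condition $D^sb\in\BMO$, so we recover Theorem \ref{thm:Murray}. If $\tau$ is fixed and $m=1,2,3,4,5,6,\dots$, the third index runs through $2,2,6,4,10,6,\dots$. Hence Murray's condition $D^\tau b\in\BMO$ is sufficient for every $m$ but necessary only for $m\le2$, and the third commutator can be bounded while the second and the fourth are not (Remark \ref{rem:example}). For odd $m$ we also obtain
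\[
\|(D^{2s})_b^{2m}\|_{L^2\to L^2}\simeq\|(D^s)_b^m\|^2_{L^2\to L^2}.
\]

The main difficulty is the necessity for odd $m$. The median method of \cite{LOR,H,AMR} sees one scale at a time, whereas here we must rule out cancellation among all scales. We do so by writing the squared $L^2$ norm of the function in \eqref{eq:T1} as the integral of a nonnegative expression over parallelograms. This plays the role that Menger curvature plays for the Cauchy integral in \cite{MV}. It is a relative of the second order estimates for the $p$-Laplacian in \cite{CiM}, and of the difference quotient method for the fractional $p$-Laplacian in \cite{BL,BLS}.

Section \ref{sec:local} turns that identity into a local lower bound in which no weights appear. Section \ref{sec:proofs} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}, followed by some remarks.

\section{A local lower bound for commutators of odd order}\label{sec:local}

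We first fix some notation. We write $B_R=B(0,R)$, and $Q(x,\ell)$ for the cube with center $x$ and side $\ell$. Cubes have sides parallel to the axes unless they belong to a rotated lattice. For a cube $Q$ of any orientation, $\D(Q)$ is the family of its dyadic subcubes and
\[
a_Q=\ell(Q)^{-s}\big\langle|b-\av b_Q|^m\big\rangle_Q .
\]
We shall often use that if one ball or cube lies in another of comparable size, then the normalized oscillation $a$ of the first is at most a constant times that of the second. In particular, the function
\[
S_Qb=\Big(\sum_{P\in\D(Q)}a_{3P}^\theta\chi_P\Big)^{1/\theta}
\]
satisfies
\begin{equation}\label{eq:GS}
G_{\ell(Q)}b\lesssim S_Qb\lesssim G_{4\sqrt n\ell(Q)}b\qquad\text{on }Q.
\end{equation}
By Jensen's inequality, $a(x,t)^\theta\lesssim t^{-2n-\theta s}\iint_{B(x,t)^2}|b(y)-b(z)|^{\theta m}$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:Gdiff}
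\int_Q(G_{\ell(Q)}b)^\theta\lesssim\int_{3Q}\int_{3Q}\frac{|b(y)-b(z)|^{\theta m}}{|y-z|^{n+\theta s}}\,dy\,dz .
\end{equation}

We call a pair of bounded complex valued functions $f,g$ \emph{separated} if they have disjoint compact supports, and we denote by $\Lambda(f,g)$ the double integral in \eqref{eq:sep}. The local testing constant of a cube is
\[
N(Q)=\sup\{|\Lambda(f,g)|:\ f,g\text{ separated},\ |f|,|g|\le\chi_Q\}.
\]

\begin{thm}\label{thm:local}
Let $m$ be odd, $0<s<m$ and $0<\delta<1$. There is $C=C(n,m,s,\delta)$ such that, for every ball $B=B(x_0,\rho)$,
\[
|\{x\in B:\ G_\rho b(x)>C\Theta\}|\le\delta|B|,
\]
where
\[
\Theta=\rho^{-n}\Big(N(Q(x_0,200\rho))+\int_{100B}\ \sup_{0<t\le100\rho}a(x,t)\,dx\Big).
\]
\end{thm}

\subsection{Lemmata}
The first two lemmas hold for both parities. Fix a smooth radially nonincreasing $\eta$ with $\chi_{B_1}\le\eta\le\chi_{B_2}$. For $0<\varepsilon<R$ let
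\[
K_{\varepsilon,R}(z)=\big(\eta(z/R)-\eta(z/\varepsilon)\big)|z|^{-n-s},
\]
and let $\Lambda_{\varepsilon,R}$ be the form with kernel $(b(x)-b(y))^mK_{\varepsilon,R}(x-y)$. The following is a simple case of a principle of Liaw and Treil \cite{LT}.

\begin{lem}\label{lem:trunc}
If $f,g$ are bounded with compact support, then
\[
|\Lambda_{\varepsilon,R}(f,g)|\lesssim\sup\{|\Lambda(\tilde f,\tilde g)|:\ \tilde f,\tilde g\text{ separated},\ |\tilde f|\le|f|,\ |\tilde g|\le|g|\}.
\]
\end{lem}

\begin{proof}
If $f,g$ are separated, write $\eta((x-y)/R)$ and $\eta((x-y)/\varepsilon)$ as absolutely convergent Fourier integrals and absorb the exponentials into $f$ and $g$.

In general, tile $\R^n$ with cubes of diameter less than $\varepsilon$. The kernel vanishes when $x$ and $y$ lie in the same tile. So if $U$ is a random union of tiles, each chosen independently with probability $\frac12$, then
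\[
\Lambda_{\varepsilon,R}(f,g)=4\,\mathbb E\,\Lambda_{\varepsilon,R}(f\chi_U,g\chi_{U^c}).
\]
Shrinking the tiles slightly makes these pairs separated, and dominated convergence finishes the proof.
\end{proof}

The next lemma is the median method of \cite{LOR,H}.

\begin{lem}\label{lem:median}
For every cube $Q$ we have $|Q|a_Q\lesssim N(5Q)$.
\end{lem}

\begin{proof}
Let $c$ be a median of $b$ on $Q'=Q+2\ell(Q)e_1\subset5Q$, and set
\[
E_\pm=\{x\in Q:\pm(b(x)-c)\ge0\},\qquad F_\pm=\{y\in Q':\pm(b(y)-c)\le0\}.
\]
Then $|F_\pm|\ge|Q|/2$. On $E_\pm\times F_\pm$ the kernel does not change sign, and its modulus is at least a constant times $\ell(Q)^{-n-s}|b(x)-c|^m$. Therefore $\ell(Q)^{-s}\int_{E_\pm}|b-c|^m\lesssim N(5Q)$.
\end{proof}

We now come to the positivity identity.

\begin{lem}\label{lem:pos}
Let $m$ be odd, let $v$ be a real Lipschitz function with compact support, and put
\[
\mathcal Lv(x)=\int_{\R^n}\frac{(v(x)-v(x+z))^m}{|z|^{n+s}}\,dz .
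\]
Then
\[
\iint\frac{|v(x)-v(y)|^{2m}}{|x-y|^{n+2s}}\,dx\,dy\lesssim\|\mathcal Lv\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
Let $\delta_zv=v(\cdot+z)-v$. These operators commute, and the adjoint of $\delta_z$ is $\delta_{-z}$. Since $m$ is odd, $\delta_{-z}[(\delta_zv)^m]=-(\delta_{-z}v)^m-(\delta_zv)^m$. Hence
\[
\mathcal Lv=\frac12\int\delta_{-z}\big[(\delta_zv)^m\big]\frac{dz}{|z|^{n+s}}.
\]
The integral converges absolutely in $L^2$, because $\|(\delta_zv)^m\|_{L^2}\le C_v\min(1,|z|^m)$. Moving each difference to the other factor, we get
\begin{equation}\label{eq:identity}
\|\mathcal Lv\|_{L^2}^2=\frac14\iiint\delta_h\big[(\delta_zv)^m\big](x)\ \delta_z\big[(\delta_hv)^m\big](x)\,dx\,\frac{dz}{|z|^{n+s}}\frac{dh}{|h|^{n+s}}.
\end{equation}
Both factors have the form $(\xi+\omega)^m-\xi^m$, with the same $\omega=\delta_z\delta_hv(x)$. So both have the sign of $\omega$ and modulus at least $2^{1-m}|\omega|^m$. Writing $\|\cdot\|$ for the norm of $L^{2m}$, we conclude that
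\begin{equation}\label{eq:second}
\iint\|\delta_z\delta_hv\|^{2m}\frac{dz}{|z|^{n+s}}\frac{dh}{|h|^{n+s}}\le4^m\|\mathcal Lv\|_{L^2}^2 .
\end{equation}

We pass to first differences by a Marchaud type argument. Let
\[
\Omega(t)=t^{-n}\int_{B_t}\|\delta_hv\|^{2m}dh,\qquad I=\int_0^\infty t^{-2s}\Omega(t)\frac{dt}t .
\]
Then $I$ is finite, and it is a multiple of the quantity to be estimated. Let $\psi_\rho$ be a standard mollifier supported in $B_\rho$, and let $A>1$. For $|h|<t$ write
\[
\delta_hv=\delta_h(\psi_{At}*v)+(\delta_hv-\psi_{At}*\delta_hv).
\]
Since $\nabla\psi_{At}$ has integral zero,
\[
\|\delta_h(\psi_{At}*v)\|^{2m}\le t^{2m}\|\nabla\psi_{At}*v\|^{2m}\le CA^{-2m}\Omega(At),
\]
with $C$ independent of $A$. The second term is an average of the functions $-\delta_z\delta_hv$ with $|z|<At$. Consequently
\[
I\le CA^{2s-2m}I+C_A\int_0^\infty t^{-2n-2s}\int_{B_t}\int_{B_{At}}\|\delta_z\delta_hv\|^{2m}\,dz\,dh\,\frac{dt}t .
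\]
Integration in $t$ produces $\max(|h|,|z|)^{-2n-2s}\le|h|^{-n-s}|z|^{-n-s}$, up to a constant depending on $A$. So the last term is controlled by \eqref{eq:second}. As $s<m$, the first term is absorbed for large $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Only $L^1$ information is available, while Lemma \ref{lem:pos} requires $L^2$. We therefore regularize $b$ off a large good set and control the error by a Marcinkiewicz integral. Both devices are classical; see \cite[Chapters I and VI]{S}.

Replacing $b$ by $\rho^{-\tau}b(x_0+\rho\,\cdot)$, we may assume that $B=B_1$. The cases $\Theta=0$ and $\Theta=\infty$ are trivial, so after multiplying $b$ by a constant we may also assume that $\Theta=1$. Fix $0<\varepsilon<\frac1{10}$. Implicit constants may depend on $\delta$, but not on $\varepsilon$.

\subsubsection*{Step 1. The good set}
Put
\[
a^*(x)=\sup_{0<t\le100}a(x,t),\qquad F(x)=\int(b(x)-b(x+z))^mK_{\varepsilon,1}(z)\,dz,
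\]
and $H=(a^*+|F|)\chi_{B_{50}}$. Lemma \ref{lem:trunc}, with $f=\chi_{B_{52}}$ and $g=\chi_{B_{50}}\operatorname{sgn}F$, shows that $\|H\|_{L^1}\lesssim1$. Let $M$ be the Hardy--Littlewood maximal operator. For a large constant $C_\delta$, the compact set
\[
E=\{x\in\overline{B_1}:\ MH(x)\le C_\delta\}
\]
satisfies $|B_1\setminus E|\le\frac\delta2|B_1|$. Let $d(x)=\varepsilon+\dist(x,E)$. This function is $1$-Lipschitz, and $d\le8$ on $B_6$. We claim that
\begin{equation}\label{eq:good}
\av H_{B(x,t)}\lesssim1\quad\text{and}\quad a(x,t)\lesssim1\qquad\text{if }x\in B_6,\ d(x)\le t\le40 .
\end{equation}
The first bound holds because $B(x,t)$ lies in a ball of radius $2t$ centered in $E$. The second follows from the first, since $a(x,t)\lesssim a(y,2t)\le H(y)$ for all $y\in B(x,t)$.

\subsubsection*{Step 2. Regularization of the symbol}
Take $0\le\varphi\in C_c^\infty(B_1)$ with integral one, and define
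\[
\varphi_x(y)=d(x)^{-n}\varphi\Big(\frac{y-x}{d(x)}\Big),\qquad u(x)=\int b\,\varphi_x,\qquad e=|b-u|.
\]
By \eqref{eq:good} and telescoping over radii,
\begin{equation}\label{eq:ub}
\big\langle|b-u(x)|^m\big\rangle_{B(x,t)}\lesssim t^s\qquad\text{if }x\in B_6,\ d(x)\le t\le40 .
\end{equation}
Moreover,
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\lesssim\min\big\{|x-y|^\tau,\ d(x)^{\tau-1}|x-y|\big\}\qquad\text{for }x,y\in B_6 .
\end{equation}
If $|x-y|>d(x)/2$, this follows from \eqref{eq:ub} at $x$ and at $y$, with $t=3|x-y|$. For the other case, note that $u(x)=U(x,d(x))$, where $U(x,t)=\int b(x+tz)\varphi(z)\,dz$ is smooth and $|\nabla_{x,t}U(x,t)|\lesssim t^{\tau-1}a(x,t)^{1/m}$. Integrating along the segment from $x$ to $y$, on which $d\simeq d(x)$, and using \eqref{eq:good}, we obtain \eqref{eq:holder}.

From \eqref{eq:ub} and \eqref{eq:holder} we get
\begin{equation}\label{eq:e}
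\int_{B(x,d(x))\cap B_6}e^i\lesssim d(x)^{n+i\tau}\qquad\text{for }x\in B_6,\ 1\le i\le m .
\end{equation}
We claim that the function
\[
J(x)=\sum_{i\in\{1,m\}}\int_{B_5}\frac{e(y)^i}{(|x-y|+d(y))^{n+i\tau}}\,dy
\]
satisfies $\|J\|_{L^2}\lesssim1$. Indeed, if $g\ge0$, $y\in B_5$ and $\xi\in B(y,d(y)/10)$, then $\xi\in B_6$, $d(\xi)\simeq d(y)$, $y\in B(\xi,d(\xi))$ and
\[
\int\frac{g(x)\,dx}{(|x-y|+d(y))^{n+i\tau}}\lesssim d(\xi)^{-i\tau}Mg(\xi).
\]
We average over $\xi$, multiply by $e(y)^i$, and integrate in $y$. By Fubini's theorem and \eqref{eq:e}, $\int Jg\lesssim\int_{B_6}Mg\lesssim\|g\|_{L^2}$, which is the claim.

\subsubsection*{Step 3. Comparison of the nonlinear terms}
Let
\[
\mathcal L_0u(x)=\int(u(x)-u(x+z))^m\,\eta(z)\frac{dz}{|z|^{n+s}}.
\]
We show that
\begin{equation}\label{eq:L0}
|\mathcal L_0u(x)|\lesssim1+J(x)\qquad\text{for }x\in B_2 .
\end{equation}
Fix $x\in B_2$ and write $d=d(x)\le4$. By \eqref{eq:good}, $|\int F\varphi_x|\lesssim1$. So it suffices to compare $\mathcal L_0u(x)$ with
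\[
\int F\varphi_x=\iint\varphi_x(x')\,(b(x')-b(x'+z))^mK_{\varepsilon,1}(z)\,dx'\,dz .
\]

Consider first the region $|z|\le2d$. Its contribution to $\mathcal L_0u(x)$ is $O(1)$, by \eqref{eq:holder} and $s<m$. In its contribution to $\int F\varphi_x$, antisymmetry allows us to replace $\varphi_x(x')$ by $\frac12(\varphi_x(x')-\varphi_x(x'+z))$. This is $O(|z|d^{-n-1})$ and vanishes unless $x'\in B(x,3d)$. If $|z|\le t\le2d$, then $x'$ and $x'+z$ lie in $B(\xi,2t)$ for every $\xi\in B(x',t)$. Hence, by \eqref{eq:good},
\[
\int_{B(x,3d)}\int_{|z|\le t}|b(x')-b(x'+z)|^m\,dz\,dx'\lesssim t^{n+s}\int_{B(x,5d)}a(\xi,2t)\,d\xi\lesssim t^{n+s}d^n .
\]
Summing over the annuli $t/2<|z|\le t$ with $t=2^{1-j}d$, $j\ge0$, we find that this contribution is $O(1)$ too.

Now let $2d<|z|\le2$. There $K_{\varepsilon,1}(z)=\eta(z)|z|^{-n-s}$, since $d\ge\varepsilon$. For $x'\in B(x,d)$ we have $x'+z\in B_5$. Write
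\[
b(x')-b(x'+z)=X+Y,\qquad X=u(x)-u(x+z).
\]
By \eqref{eq:holder}, $|X|\lesssim|z|^\tau$ and $|Y|\lesssim|b(x')-u(x)|+d^\tau+e(x'+z)$. Also
\[
\frac{|(X+Y)^m-X^m|}{|z|^{n+s}}\lesssim\frac{|Y|}{|z|^{n+\tau}}+\frac{|Y|^m}{|z|^{n+s}}.
\]
Integrate this against $\varphi_x(x')\,dx'\,dz$. By \eqref{eq:ub}, the first two terms in the bound for $Y$ contribute $O(1)$. For the third, the point $y=x'+z$ satisfies $|x-y|+d(y)\le4|z|$, so its contribution is $O(J(x))$. This proves \eqref{eq:L0}.

\subsubsection*{Step 4. Conclusion}
Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$, and put $v=(u-u(0))\zeta$. By \eqref{eq:holder}, $v$ is Lipschitz and $|v|\lesssim1$. For $x\in B_2$ and $|z|\le2$,
\[
v(x)-v(x+z)=\zeta(x)(u(x)-u(x+z))+O(|z|).
\]
The $m$-th powers of the left side and of the first term on the right differ by $O(|z|^{1+s-\tau})$. Since $\tau<1$, it follows that $\mathcal L_0v=\zeta^m\mathcal L_0u+O(1)$ on $B_2$.

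If $x\notin B_2$, then $|v(x)-v(x+z)|\lesssim|z|$, so $\mathcal L_0v(x)=O(1)$. Moreover $\mathcal L_0v=0$ outside $B_4$, and $\|\mathcal Lv-\mathcal L_0v\|_{L^2}\lesssim\|v\|_{L^{2m}}^m\lesssim1$. Together with \eqref{eq:L0}, these facts give $\|\mathcal Lv\|_{L^2}\lesssim1$. Lemma \ref{lem:pos} and \eqref{eq:Gdiff} then yield
\[
\int_{\overline{B_1}}(G_1v)^2\lesssim1 .
\]

Let $x\in E$. If $t\le\frac12$, then $v-u$ is constant on $B(x,t)$. So, with $a_v$ denoting the oscillation of $v$,
\[
a(x,t)\lesssim a_v(x,t)+t^{-n-s}\int_{B(x,t)}e^m .
\]
By Minkowski's inequality, the norm of the last term in $L^2((\varepsilon,\frac12),\frac{dt}t)$ is at most
\[
C\int_{B_5}\frac{e(y)^m}{\max(|x-y|,\varepsilon)^{n+s}}\,dy\lesssim J(x),
\]
where we used $d(y)\le\varepsilon+|x-y|$. For $\frac12\le t\le1$ we use \eqref{eq:good}. Altogether,
\[
\int_E\int_\varepsilon^1a(x,t)^2\,\frac{dt}t\,dx\lesssim1 .
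\]
By Chebyshev's inequality there is $C$, independent of $\varepsilon$, such that the set of $x\in B_1$ with $\int_\varepsilon^1a(x,t)^2\frac{dt}t>C^2$ has measure at most $\delta|B_1|$. These sets increase as $\varepsilon\downarrow0$, and the theorem follows.\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proofs}

By a lattice we mean the image of the standard dyadic lattice $\D^0$ under a similarity. A family $\mathcal S$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge c|Q|$. We use the following standard facts, for which we refer to \cite{LN,W}. Weights in $A_\infty$ are doubling and satisfy $\av w_Q\lesssim\exp\av{\log w}_Q$, and the latter condition characterizes $A_\infty$. A subset of $Q$ carries a fixed proportion of $w(Q)$ if and only if it carries a fixed proportion of $|Q|$. The maximal operator $M_w$ with respect to $w\,dx$ is bounded on $L^r(w)$ for $r>1$. If $w\in A_p$, $\mathcal S$ is a sparse subfamily of a lattice and $u_Q\ge0$, then
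\begin{equation}\label{eq:sparse}
\sum_{Q\in\mathcal S}\av{|f|}_Q^p\,w(Q)\lesssim\|f\|_{L^p(w)}^p,\qquad
\Big\|\sum_{Q\in\mathcal S}u_Q\chi_Q\Big\|_{L^p(w)}^p\lesssim\sum_{Q\in\mathcal S}u_Q^p\,w(Q).
\end{equation}

Put $\sigma=\lambda^{1-q'}\in A_{q'}$, so that $\nu^\kappa=\mu^{1/p}\sigma^{1/q'}$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:nu}
\nu(Q)^\kappa\le\mu(Q)^{1/p}\sigma(Q)^{1/q'}\lesssim|Q|^\kappa\exp\big(\kappa\av{\log\nu}_Q\big)\le\nu(Q)^\kappa .
\end{equation}
In particular $\nu\in A_\infty$.

Both halves of the proof use a stopping time argument of a familiar kind; compare \cite{FJ,LN}.

\begin{lem}\label{lem:stop}
Let $Q_0$ be a cube and $1\le\rho\le\infty$. Let $c_Q,\gamma_Q\ge0$, $Q\in\D(Q_0)$, be such that
\[
\big|\big\{x\in P:\ \|(c_Q\chi_Q(x))_{Q\in\D(P)}\|_{\ell^\rho}>\gamma_P\big\}\big|\le\tfrac12|P|\qquad\text{for all }P\in\D(Q_0).
\]
Then there are a $\frac12$-sparse family $\mathcal S\subset\D(Q_0)$ and a partition of $\D(Q_0)$ into families $\mathcal T_P\subset\D(P)$, $P\in\mathcal S$, such that $\|(c_Q\chi_Q(x))_{Q\in\mathcal T_P}\|_{\ell^\rho}\le\gamma_P\chi_P(x)$ for all $x$.
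\end{lem}

\begin{proof}
Given $P$, select the maximal cubes $P'\in\D(P)$ for which $\|(c_Q)_{P'\subset Q\subset P}\|_{\ell^\rho}>\gamma_P$. By hypothesis they cover at most half of $P$. Let $\mathcal T_P$ consist of the cubes of $\D(P)$ that lie in no selected cube. Start with $P=Q_0$ and repeat the construction in each selected cube.
\end{proof}

\subsection{Proof of the upper bound}
Assume that $[b]<\infty$. We begin with an embedding of Carleson type. Here $\theta'$ is the exponent conjugate to $\theta$.

\begin{lem}\label{lem:embed}
Let $\D$ be a lattice, and let $c_Q\ge0$ and $\Phi,\Psi\ge0$ satisfy
\[
\|(c_Q\chi_Q(x))_{Q\in\D}\|_{\ell^{\theta'}}\le\Phi(x)\Psi(x)\qquad\text{a.e.}
\]
Then
\[
\sum_{Q\in\D}a_Qc_Q|Q|\lesssim[b]\,\|\Phi\|_{L^p(\mu)}\|\Psi\|_{L^{q'}(\sigma)} .
\]
\end{lem}

\begin{proof}
We may assume that only finitely many $c_Q$ are nonzero. In each maximal cube with $c_Q\neq0$ we apply Lemma \ref{lem:stop}, with $\rho=\theta'$ and $\gamma_P=16\av\Phi_P\av\Psi_P$. Let $\mathcal S$ be the union of the resulting families, and let $P^*$ be the axis-parallel cube concentric with $P$ of side $4\sqrt n\,\ell(P)$. By H\"older's inequality and \eqref{eq:GS},
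\[
\sum_{Q\in\mathcal T_P}a_Qc_Q|Q|\lesssim\gamma_P\int_PS_Pb\lesssim\gamma_P\Gamma(P^*).
\]
By \eqref{eq:nu} and doubling, the sum to be estimated is therefore at most a constant times
\[
\sum_{P\in\mathcal S}\frac{\Gamma(P^*)}{\nu(P^*)^\kappa}\cdot\mu(P)^{1/p}\av\Phi_P\cdot\sigma(P)^{1/q'}\av\Psi_P .
\]
The second and third factors are controlled in $\ell^p$ and $\ell^{q'}$ by \eqref{eq:sparse}. If $p\le q$, the first factor is at most $[b]$, and $\frac1p+\frac1{q'}\ge1$, so we are done. If $q<p$, then $\kappa=1-\frac1r$ and
\[
\sum_{P\in\mathcal S}\Big(\frac{\Gamma(P^*)}{\nu(P^*)^\kappa}\Big)^r\lesssim\sum_{P\in\mathcal S}\Big(\frac{\Gamma(P^*)}{\nu(P^*)}\Big)^r\nu(E_P)\le[b]^r .
\]
H\"older's inequality with the exponents $r,p,q'$ concludes the proof.
\end{proof}

Let $f,g$ be bounded with compact support and $\|f\|_{L^p(\mu)}=\|g\|_{L^{q'}(\sigma)}=1$. Let $\phi(t)$ be either $t^m$ or $|t|^m$, and set
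\[
\Lambda^\phi_Q(f,g)=\ell(Q)^{-n-s}\int_Q\int_Q\phi(b(x)-b(y))f(y)g(x)\,dy\,dx .
\]
We claim that, for every lattice $\D$,
\begin{equation}\label{eq:claim}
\sum_{Q\in\D}\big|\Lambda_Q^\phi(f,g)-\Lambda^\phi_Q(1,1)\av f_Q\av g_Q\big|\lesssim[b].
\end{equation}

Suppose for the moment that this is true. We always have $|\Lambda_Q^\phi(1,1)|\lesssim a_Q|Q|$, and $\Lambda_Q^\phi(1,1)=0$ if $\phi$ is odd. If $m$ is even, then $\theta'=\infty$, and Lemma \ref{lem:embed} applies to $c_Q=|\av f_Q\av g_Q|$, with $\Phi$ and $\Psi$ the maximal functions of $f$ and $g$. For any $m$ it applies to these numbers restricted to a single generation $\D_j$ of $\D$. Hence
\begin{equation}\label{eq:model}
\sum_{Q\in\D}|\Lambda_Q^{t^m}(f,g)|\lesssim[b]\qquad\text{and}\qquad\sum_{Q\in\D_j}\Lambda_Q^{|t|^m}(|f|,|g|)\lesssim[b].
\end{equation}

We now average over lattices, in the spirit of \cite{P}. Define the function $\omega$ by
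\[
\omega(|z|)=\int_{O(n)}\prod_{i=1}^n(1-|(Oz)_i|)_+\,dO .
\]
Then $0\le\omega\le1$, $\omega=0$ on $[\sqrt n,\infty)$, and $\omega\ge2^{-n}$ on $[0,\frac12]$. Choose $O\in O(n)$ and $\xi\in[0,2^L\ell)^n$ uniformly at random. For $0\le j\le L$, the probability that $x$ and $y$ lie in the same cube of side $2^j\ell$ of the lattice $O(\ell\D^0+\xi)$ is $\omega(|x-y|/2^j\ell)$. We take expectations in the first inequality of \eqref{eq:model}, keeping only these generations. Then we integrate against $\frac{d\ell}\ell$ over $(\varepsilon,2\varepsilon)$ and let $L\to\infty$. The result is
\[
\Big|\iint(b(x)-b(y))^mk_\varepsilon(x-y)f(y)g(x)\,dy\,dx\Big|\lesssim[b],
\]
where
\[
k_\varepsilon(z)=\int_\varepsilon^\infty\omega\Big(\frac{|z|}\ell\Big)\frac{d\ell}{\ell^{n+s+1}}.
\]
We have $k_\varepsilon\lesssim\varepsilon^{-n-s}$ everywhere, and $k_\varepsilon(z)=c_0|z|^{-n-s}$ for $|z|\ge\sqrt n\,\varepsilon$, with $c_0=c_0(n,s)>0$. Therefore
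\[
\big|k_\varepsilon(z)-c_0|z|^{-n-s}\chi_{\{|z|>\varepsilon\}}\big|\lesssim\ell^{-n-s}\omega(|z|/\ell),\qquad\ell=2\sqrt n\,\varepsilon .
\]
The contribution of this error is bounded by the expectation of the second sum in \eqref{eq:model}. This proves \eqref{eq:upper}.

\subsubsection*{Proof of the Claim \eqref{eq:claim}}
Number the generations $\D_j$ so that the side is halved when $j$ increases by one. Let $\mathbb E_j$ be the conditional expectation on $\D_j$, let $\Delta_j=\mathbb E_j-\mathbb E_{j-1}$, and let $M_\D$ be the dyadic maximal operator. On a cube $Q\in\D_j$ we expand
\[
f=\sum_{k\ge0}f_k,\qquad f_0=\av f_Q,\qquad f_k=\Delta_{j+k}f\quad(k\ge1),
\]
and we do the same with $g$. The partial sums converge boundedly almost everywhere. So the term of \eqref{eq:claim} indexed by $Q$ is at most $\sum_{(k,l)\ne(0,0)}|\Lambda^\phi_Q(f_k,g_l)|$. The roles of $(f,p,\mu)$ and $(g,q',\sigma)$ are symmetric, so it suffices to treat $k\ge1$ and $0\le l\le k$.

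Let $P\in\D_{j+k-1}$ and $R\in\D_{j+l}$ be subcubes of $Q$. Then $\int_Pf_k=0$, $|P|\,\|f_k\|_{L^\infty(P)}\le2^n\int_P|f_k|$, and $g_l$ is constant on $R$. Put $\alpha_P=\sum_{P\subset P'\subset Q}a_{P'}$, the sum being over $P'\in\D$, and define $\alpha_R$ likewise. By the definition of $a_P$, and by telescoping,
\[
\av{|b-\av b_P|^m}_P^{1/m}\lesssim2^{-k\tau}\ell(Q)^\tau\alpha_P^{1/m},\qquad
\av{|b-\av b_Q|^m}_P^{1/m}\lesssim\ell(Q)^\tau\alpha_P^{1/m}.
\]
The second bound also holds with $R$ in place of $P$. Because $f_k$ has mean zero on $P$, we may subtract $\phi(b(x)-\av b_P)$ from the kernel. The difference is at most
\[
m\,|b(y)-\av b_P|\,\big(|b(x)-\av b_Q|+|b(y)-\av b_Q|+|\av b_P-\av b_Q|\big)^{m-1}.
\]
H\"older's inequality now gives
\[
\Big|\int_R\int_P\phi(b(x)-b(y))f_k(y)g_l(x)\,dy\,dx\Big|\lesssim2^{-k\tau}\ell(Q)^s(\alpha_P+\alpha_R)\int_P|f_k|\int_R|g_l| .
\]
Summing over $P$ and $R$, we obtain
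\[
|\Lambda_Q^\phi(f_k,g_l)|\lesssim2^{-k\tau}\sum_{i=0}^k\sum_{\substack{P'\in\D_{j+i}\\P'\subset Q}}a_{P'}|P'|\Big(\av{|f_k|}_{P'}\av{|g_l|}_Q+\av{|f_k|}_Q\av{|g_l|}_{P'}\Big).
\]
Both averages of $|f_k|$ are at most $\inf_{P'}M_\D(\Delta_{j+k}f)$. Both averages of $|g_l|$ are at most $2\inf_{P'}M_\D g$.

For fixed $k$ and $i$, define
\[
c_{P'}=\inf_{P'}M_\D(\Delta_{j'+k-i}f)\cdot\inf_{P'}M_\D g\qquad\text{for }P'\in\D_{j'} .
\]
Since $\theta'\ge2$, these numbers satisfy the hypothesis of Lemma \ref{lem:embed} with
\[
\Phi=\Big(\sum_j(M_\D\Delta_jf)^2\Big)^{1/2},\qquad\Psi=M_\D g .
\]
For $A_p$ weights, the maximal operator is bounded on $L^p(w;\ell^2)$ \cite{AJ} and the dyadic square function is bounded on $L^p(w)$ \cite{W}. Thus $\|\Phi\|_{L^p(\mu)}\lesssim1$ and $\|\Psi\|_{L^{q'}(\sigma)}\lesssim1$, uniformly in the lattice. It follows that
\[
\sum_{Q\in\D}|\Lambda_Q^\phi(f_k,g_l)|\lesssim(k+1)2^{-k\tau}[b].
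\]
This is summable over $0\le l\le k$, and \eqref{eq:claim} is proved.

\subsection{Proof of the necessity}
Assume \eqref{eq:sep}. We first show that local testing controls $\Gamma$. Let $A=4800\sqrt n$.

\begin{lem}\label{lem:major}
Let $Q$ be a cube, and let $W\ge0$ be a measurable function such that $N(P)\le\nu(P)\inf_PW$ for all cubes $P\subset AQ$. Then
\[
\Gamma(Q)\lesssim\int_Q(M_\nu W)\,\nu .
\]
\end{lem}

\begin{proof}
If $m$ is even, the kernel is nonnegative. We apply Lemma \ref{lem:trunc} to $f=g=\chi_{3Q}$ and let $\varepsilon\to0$, $R\to\infty$. By \eqref{eq:Gdiff},
\[
\Gamma(Q)\lesssim N(3Q)\le\int_{3Q}W\nu\lesssim\nu(Q)\inf_QM_\nu W .
\]

Let $m$ be odd. Fix $P\in\D(Q)$, and let $B$ be the ball concentric with $P$ of radius $\rho=4\sqrt n\,\ell(P)$. If $x\in100B$ and $t\le100\rho$, then the cube $Q_t=Q(x,10t)$ lies in $AP\subset AQ$. By Lemma \ref{lem:median} and the $A_\infty$ property of $\nu$,
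\[
a(x,t)\lesssim\frac{N(Q_t)}{|Q_t|}\le\av\nu_{Q_t}\inf_{Q_t}W\lesssim\av{(W\nu)^{1/2}}_{Q_t}^2\lesssim M\big((W\nu)^{1/2}\chi_{AP}\big)(x)^2 .
\]
Since $M$ is bounded on $L^2$,
\begin{equation}\label{eq:astar}
\int_{100B}\ \sup_{0<t\le100\rho}a(x,t)\,dx\lesssim\int_{AP}W\nu .
\end{equation}
So the quantity $\Theta$ of Theorem \ref{thm:local} satisfies
\[
\Theta\lesssim|P|^{-1}\int_{AP}W\nu\lesssim\av\nu_P\inf_PM_\nu W .
\]
We apply that theorem with $\delta=|P|/(2|B|)$, which depends only on $n$. By \eqref{eq:GS},
\[
|\{x\in P:\ S_Pb(x)>\gamma_P\}|\le\tfrac12|P|,\qquad\gamma_P=C\av\nu_P\inf_PM_\nu W .
\]
Lemma \ref{lem:stop}, applied to the numbers $a_{3P}$ and the exponent $2$, gives a sparse family $\mathcal S\subset\D(Q)$ with $S_Qb\le\sum_{P\in\mathcal S}\gamma_P\chi_P$. Hence
\[
\Gamma(Q)\lesssim\sum_{P\in\mathcal S}\nu(P)\inf_PM_\nu W\lesssim\sum_{P\in\mathcal S}\int_{E_P}(M_\nu W)\,\nu\le\int_Q(M_\nu W)\,\nu .\qedhere
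\]
\end{proof}

By \eqref{eq:sep} and \eqref{eq:nu}, $N(P)\lesssim\mathcal N\nu(P)^\kappa$ for every cube $P$. If $p\le q$, then $\kappa\ge1$, and Lemma \ref{lem:major} applies with the constant function $W=C\mathcal N\nu(Q)^{\kappa-1}$. It gives $\Gamma(Q)\lesssim\mathcal N\nu(Q)^\kappa$, that is, $[b]\lesssim\mathcal N$.

If $q<p$, we take
\[
W=\sup_P\frac{N(P)}{\nu(P)}\chi_P .
\]
Lemma \ref{lem:major} shows that $[b]\lesssim\|M_\nu M_\nu W\|_{L^r(\nu)}\lesssim\|W\|_{L^r(\nu)}$. It remains to prove that
\begin{equation}\label{eq:W}
\|W\|_{L^r(\nu)}\lesssim\mathcal N .
\end{equation}
For this we use random signs, as in \cite{H,HLS}.

Let $\mathcal S$ be a finite sparse subfamily of a lattice. For $P\in\mathcal S$ choose separated $f_P,g_P$ with $|f_P|,|g_P|\le\chi_P$ and $\Lambda(f_P,g_P)\ge N(P)/2$. For small $\varepsilon$ and large $R$, we have $\Lambda(f_P,g_P)=\Lambda_{\varepsilon,R}(f_P,g_P)$ for all $P\in\mathcal S$. Let $u_P,v_P\ge0$ and let $\epsilon_P$ be independent random signs. By Lemma \ref{lem:trunc}, \eqref{eq:sep} and \eqref{eq:sparse},
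\begin{align*}
\sum_{P\in\mathcal S}u_Pv_PN(P)&\le2\,\mathbb E\,\Lambda_{\varepsilon,R}\Big(\sum_P\epsilon_Pu_Pf_P,\ \sum_P\epsilon_Pv_Pg_P\Big)\\
&\lesssim\mathcal N\Big(\sum_Pu_P^p\,\mu(P)\Big)^{1/p}\Big(\sum_Pv_P^{q'}\sigma(P)\Big)^{1/q'} .
\end{align*}
Since $\frac1p+\frac1{q'}+\frac1r=1$, the converse of H\"older's inequality and \eqref{eq:nu} give
\begin{equation}\label{eq:ellr}
\sum_{P\in\mathcal S}\Big(\frac{N(P)}{\nu(P)}\Big)^r\nu(P)\lesssim\mathcal N^r .
\end{equation}

Every cube is contained in a cube of comparable size from one of $3^n$ fixed dyadic systems \cite{LN}. Also $N(P)$ increases with $P$, and $\nu$ is doubling. By monotone convergence, it therefore suffices to prove \eqref{eq:W} when the supremum defining $W$ runs over a finite subfamily of one such system. Then $\Omega_k=\{W>4^k\}$ is the disjoint union of the maximal cubes $P$ of that family with $N(P)/\nu(P)>4^k$, and
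\[
\|W\|_{L^r(\nu)}^r\simeq\Sigma:=\sum_{k\in\mathbb Z}4^{kr}\nu(\Omega_k)<\infty .
\]
Call such a pair $(P,k)$ good if $\nu(P\cap\Omega_{k+1})\le\frac12\nu(P)$. The other pairs contribute at most $2\cdot4^{-r}\Sigma\le\frac12\Sigma$. A cube occurs in at most one good pair. The sets $P\setminus\Omega_{k+1}$ of the good pairs are pairwise disjoint and carry half of $\nu(P)$, so these cubes form a sparse family. Now \eqref{eq:ellr} gives $\Sigma\lesssim\mathcal N^r$. This proves \eqref{eq:W} and completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor}}
In all three cases $\nu=1$, and we only have to compute $[b]$. By \eqref{eq:GS} and Chebyshev's inequality, Lemma \ref{lem:stop} applies in any cube $Q$ to the numbers $a_{3P}$, with the exponent $\theta$ and $\gamma_P=C\,\Gamma(P^*)/|P^*|$. Let $\mathcal S$ be the resulting family.

(1) By \eqref{eq:Gdiff} and Jensen's inequality, $[b]$ is at most a constant times the right side of \eqref{eq:oneweight}. Conversely, $\gamma_P\lesssim[b]$, so
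\[
\sum_{P\in\D(Q)}a_{3P}^\theta|P|\le\sum_{P\in\mathcal S}\gamma_P^\theta|P|\lesssim[b]^\theta|Q| .
\]
For $x\in Q$, let $P_k(x)$ be the cube of $\D(Q)$ of side $2^{-k}\ell(Q)$ that contains $x$. Let $x\ne y$ be Lebesgue points of $b$ in $Q$, and let $j$ be the largest integer with $|x-y|_\infty\le2^{-j}\ell(Q)$. Then $P_j(y)\subset3P_j(x)$. Telescoping and H\"older's inequality give
\[
|b(x)-b(y)|^{\theta m}\lesssim|x-y|^{\theta s}\sum_{k\ge j}2^{-(k-j)\tau}\big(a_{3P_k(x)}^\theta+a_{3P_k(y)}^\theta\big).
\]
Integrating against $|x-y|^{-n-\theta s}$ over $Q\times Q$, we get at most $C\sum_{P\in\D(Q)}a_{3P}^\theta|P|$. This proves (1).

(2) The function $V=\sup_Q|Q|^{-1}\Gamma(Q)\chi_Q$ satisfies $V\lesssim M(G_\infty b)$, so $[b]\lesssim\|G_\infty b\|_{L^r}$. Conversely, $\gamma_P\lesssim\inf_PV$. By \eqref{eq:GS} and \eqref{eq:sparse},
\[
\|G_{\ell(Q)}b\|_{L^r(Q)}^r\lesssim\Big\|\sum_{P\in\mathcal S}\gamma_P\chi_P\Big\|_{L^r}^r\lesssim\sum_{P\in\mathcal S}\gamma_P^r|E_P|\lesssim\|V\|_{L^r}^r .
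\]
Now let $Q$ increase to $\R^n$.

(3) If $y\in B(x,t)$ and $2t\le t'\le4t$, then $a(x,t)\lesssim a(y,t')$. Hence $a(x,t)\lesssim t^{-n}\Gamma(Q(x,4t))\lesssim[b]\,t^{n(\kappa-1)}$. Conversely, since $\kappa>1$, a bound $a(x,t)\le Ct^{n(\kappa-1)}$ implies that $[b]$ is finite. As $s+n(\kappa-1)=m\beta$, this bound is the Campanato--Meyers description of $\dot C^{0,\beta}$.\qed

\subsection{Some further remarks}

\begin{rem}\label{rem:example}
Let $0<\tau<1$, let $(c_j)$ be a bounded real sequence, and let
\[
b(x)=\sum_{j\ge1}c_j2^{-j\tau}\cos(2^jx_1).
\]
For $1\le\rho<\infty$, the quantity $\sup_Q|Q|^{-1}\iint_{Q\times Q}|b(x)-b(y)|^\rho|x-y|^{-n-\tau\rho}$ is finite if and only if $(c_j)\in\ell^\rho$. Sufficiency follows from
\[
|b(x+z)-b(x)|\lesssim\sum_j|c_j|2^{-j\tau}\min(1,2^j|z|)
\]
and Young's inequality. For necessity, note that when $2^{-j}\le z_1<2^{1-j}$, the function $b(\cdot+z)-b$ has a Fourier coefficient of size comparable to $|c_j|2^{-j\tau}$.

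By Corollary \ref{cor}, $(D^{m\tau})_b^m$ is bounded on $L^2$ if and only if $(c_j)\in\ell^{\theta m}$. For $c_j=j^{-1/5}$ it is bounded when $m=3$ and unbounded when $m=1,2,4$. Since $(c_j)\notin\ell^3$, the modulus of the kernel of this bounded third commutator does not define a bounded operator. So, unlike Theorem \ref{thm:AMR}, Theorem \ref{thm:main} cannot be proved by estimating the kernel in absolute value.
\end{rem}

\begin{rem}\label{rem:range}
Lemmas \ref{lem:trunc} and \ref{lem:median}, and the proofs of \eqref{eq:astar} and \eqref{eq:W}, are valid for every $s>0$ and both parities. Thus \eqref{eq:sep} always implies that $\sup_{t\le1}a(\cdot,t)$ is locally integrable. If $\psi_t$ is a standard mollifier, then $|\nabla(\psi_t*b)(x)|^m\lesssim t^{s-m}a(x,t)$. For $s>m$ this tends to zero in $L^1_{\rm loc}$ as $t\to0$, and $b$ is constant.
\end{rem}

\begin{rem}
The proof of \eqref{eq:upper} works for complex valued symbols. The converse uses that $b$ is real, both in the median method and in the sign of the integrand in \eqref{eq:identity}.
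\end{rem}

\end{document}
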